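\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fmp}{\mathfrak{mp}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\aO}{\mathsf{O}}
\newcommand{\aD}{\mathsf{D}}
\newcommand{\aM}{\mathsf{M}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\hV}{\widehat{\mathbb{V}}}
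\newcommand{\Spp}{\mathbb{S}\mathrm{p}^+}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title[Descent of metaplectic coinvariants]{Descent of metaplectic coinvariants\\ to moduli of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tarasca showed that the coinvariants of admissible representations of the infinite-dimensional metaplectic algebra form twisted $\sD$-modules on $\cA_g$. We treat arbitrary continuous representations. We give a necessary and sufficient condition for descent to $\cA_g$, and we show that the coinvariants of every finitely generated representation descend to an explicit finite-dimensional extension of $\cA_g$. We compute all the resulting twisted $\sD$-modules on $\cA_g$, classify those of finite rank, and recover the representation from global sections. The descent criterion also holds on the universal abelian variety.
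\end{abstract}

\maketitle

\section*{Introduction}

Sheaves of coinvariants on moduli of curves owe their twisted $\sD$-module structure to the Virasoro uniformization \cite{BS,TUY,FBZ}. Arbarello--De Concini \cite{ADC} found the corresponding uniformization for principally polarized abelian varieties (PPAVs): the symplectic algebra $\fsp(H')$ of $H'=\C(\!(t)\!)/\C$ acts transitively on an infinite-dimensional extension $\widehat{\cA}_g$ of the moduli stack $\cA_g$. A point of $\widehat{\cA}_g$ determines an isotropic subspace $F\subset H'$, and its stabilizer $\fsp_F$ lifts to the metaplectic central extension $\fmp(H')$.

For a representation $V$ of $\fmp(H')$ of central charge $c$, Tarasca \cite{T1} assembled the spaces $V/\fsp_F V$ into a sheaf $\hV(V)$ on $\widehat{\cA}_g$. It carries an action of the Atiyah algebra $\frac c2\sF_\Lambda$, where $\Lambda$ is the Hodge line bundle. The main result of \cite{T1} (Theorems 1 and 2 there) is that $\hV(V)$ descends to $\cA_g$ when $V$ is \emph{admissible}. This requires an action of a certain group ind-scheme on $V$, with stabilizers acting trivially on all the spaces of coinvariants. The condition is verified in \cite{T1} for sums of Fock modules. The sequel \cite{T2} compares the Heisenberg case with the construction on curves and computes the coinvariants at level zero. For coinvariants of Fock modules in the super setting, see \cite{FKP}.

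Two problems are raised in \cite[\S10]{T1}: to find a finite-dimensional extension of $\cA_g$ to which more general coinvariants descend, and to obtain vector bundles of coinvariants on $\cA_g$. Here we drop the admissibility hypothesis, determine exactly when descent holds, and address both problems for the sheaves $\hV(V)$.

Throughout, $g\geq1$ and $\N=\{0,1,2,\dots\}$. Representations are continuous for the discrete topology, as in \cite{T1}, and have a central charge $c\in\C$. Sheaves are analytic. Write $b_j=t^j$ and consider the number operators
\[
N_j:=\tfrac1j\,b_{-j}b_j\in\fmp(H')\qquad\text{for } j\geq1 .
\]
We say that $V$ has \emph{depth at most $n$} if, for every $j>n$, the operator $N_j$ is diagonalizable on $V$ with eigenvalues in $\N$. In \S\ref{sec:coord} we define a tower
\[
\widehat{\cA}_g\to\cdots\to\cA_{g,2}\to\cA_{g,1}\to\cA_{g,0}=\cA_g ,
\]
where $\cA_{g,n}$ is a smooth stack of dimension $\binom{g+n+1}{2}$, fibered in affine spaces over $\cA_g$.

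\begin{thm}\label{thm:descent}
If $V$ has depth at most $n$, then $\hV(V)$ descends to a twisted $\sD$-module $\VV(V)$ on $\cA_{g,n}$ with an action of $\frac c2\sF_\Lambda$. Every finitely generated representation has finite depth, and in this case $\VV(V)$ is a coherent twisted $\sD$-module.
\end{thm}

The hypothesis on the depth is optimal:

\begin{thm}\label{thm:criterion}
Let $V$ be any representation of $\fmp(H')$.
\begin{enumerate}[(i)]
\item $V$ is admissible if and only if it has depth $0$.
\item For any given $g$, the twisted $\sD$-module $\hV(V)$ descends to $\cA_g$ if and only if $V$ has a quotient $V'$ of depth $0$ such that $\hV(V)\to\hV(V')$ is an isomorphism.
\item If $V$ has finite depth and $\hV(V)$ descends to $\cA_{g,n}$ for infinitely many $g$, then $V$ has depth at most $n$.
\end{enumerate}
\end{thm}

In particular, for $V$ irreducible with $\hV(V)\neq0$, descent to $\cA_g$ is equivalent to depth $0$. In (ii), no finiteness is assumed on $V$, and no algebraicity on the descent.

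Next, we determine the twisted $\sD$-modules on $\cA_g$ that arise. For $V$ of depth $0$, let $V_g$ be the joint kernel of the $N_j$ with $j>g$. It is a module over the subalgebra $\fmp_g\cong\fsp_{2g}\oplus\C\one$ spanned by $\one$ and the $b_ib_j$ with $|i|,|j|\leq g$. Its $\mathfrak{gl}_g$-action integrates to an action $u\mapsto u_*$ of $\mathrm{GL}_g$. Put $Q_{ij}=b_{-i}b_{-j}$, $P_{ij}=b_ib_j/(ij)$, and $P(S)=\frac12\sum S_{ij}P_{ij}$ for a symmetric matrix $S$.

\begin{thm}\label{thm:explicit}
\begin{enumerate}[(i)]
\item For $V$ of depth $0$, the pull-back of $\VV(V)$ to the Siegel upper half-space is $V_g\otimes\sO$, with connection and factor of automorphy
\begin{align*}
\nabla_{ab}&=(1+\delta_{ab})\,\partial/\partial\tau_{ab}+Q_{ab},\\
J(\gamma,\tau)&=\big((C\tau+D)^{-t}\big)_*\,e^{-P((C\tau+D)^{-1}C)},
\qquad \gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right).
\end{align*}
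In particular, $\VV(V)$ is locally free, and $V\mapsto\VV(V)$ is exact and commutes with tensor products.
\item The modules $V_g$ that occur are exactly the $\fmp_g$-modules of central charge $c$ on which $N_1,\dots,N_g$ are diagonalizable with eigenvalues in $\N$.
\end{enumerate}
\end{thm}

Combining Theorems \ref{thm:criterion} and \ref{thm:explicit}, we find all vector bundles of coinvariants. For a finite-dimensional representation $\varrho$ of $\mathrm{Sp}(2g,\C)$, let $\mathbb L_\varrho$ be the associated local system on $\cA_g$.

\begin{thm}\label{thm:finite}
Let $V$ be any representation such that $\hV(V)$ is nonzero and has finitely generated stalks over $\sO$. Then $c=-2k$ with $k\in\N$, and $\hV(V)$ descends to the projectively flat vector bundle
\[
\mathbb L_\varrho\otimes\Lambda^{-k}\quad\text{on }\cA_g
\]
for some $\varrho$ whose weights have all their entries in $[-k,k]$. Every such pair $(k,\varrho)$ occurs.
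\end{thm}

The union of the spaces $V_n$ is $V$. Hence the next statement shows that an admissible representation can be read off from its sheaves of coinvariants.

\begin{thm}\label{thm:sections}
For $V$ of depth $0$, $g\geq2$, and $n<g$, the natural map from $V_n$ to the space of global sections of the pull-back of $\VV(V)$ to $\cA_{g,n}$ is an isomorphism.
\end{thm}

Finally, \cite[Theorems 3 and 4]{T1} give descent along the map $\widehat{\cX}_g\to\cX_g$ of universal families for admissible representations of $\widetilde{\mathscr U}_2(H)=\fmp(H')\oplus H'$. We define the depth of such a representation by restriction to $\fmp(H')$.

\begin{thm}\label{thm:X}
Let $V$ be any representation of $\widetilde{\mathscr U}_2(H)$.
\begin{enumerate}[(i)]
\item $V$ is admissible if and only if it has depth $0$. In this case, the space of coinvariants at every point of $\widehat{\cX}_g$ is isomorphic to $V_g$.
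\item The twisted $\sD$-module $\hV(V)$ on $\widehat{\cX}_g$ descends to $\cX_g$ if and only if $V$ has a quotient $V'$ of depth $0$ such that $\hV(V)\to\hV(V')$ is an isomorphism.
\end{enumerate}
\end{thm}

The proofs realize $\hV(V)$ as the analytification of a module over a Weyl algebra whose coordinates are the entries of an infinite period matrix. This module lives on an affine space larger than the extended Siegel space. The necessity statements come from a homogeneity argument along the locus where the off-diagonal block of the period matrix vanishes to any given finite order.

Several ingredients are classical. We use the commuting actions of two symplectic algebras on a larger Siegel space, as in the pull-back method for automorphic forms \cite{Ga}. Representations of depth $0$ belong to the infinite-rank parabolic category $\mathcal O$ which Sam--Snowden \cite{SS} relate to the Brauer category. The sheaves in Theorem \ref{thm:explicit} are twisted versions of the automorphic sheaves with connection in \cite{Ha,Liu}.

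\smallskip

The algebraic preliminaries and Theorem \ref{thm:criterion}(i) are in \S\ref{sec:rep}, and the geometric preliminaries are in \S\ref{sec:geom}. Theorem \ref{thm:descent} is proved in \S\ref{sec:model}, the rest of Theorem \ref{thm:criterion} in \S\ref{sec:nec}, Theorems \ref{thm:explicit}--\ref{thm:sections} in \S\ref{sec:Ag}, and Theorem \ref{thm:X} in \S\ref{sec:X}. Examples delimiting the statements are given in \S\ref{sec:final}.

\section{Metaplectic representations and their depth}\label{sec:rep}

\subsection{The metaplectic algebra}
We follow \cite[\S1]{T1}. The symplectic form on $H'$ is $\langle b_i,b_j\rangle=i\,\delta_{i+j,0}$. For $i\geq1$, put $q_i=b_{-i}$ and $p_i=b_i/i$, so that $\langle p_i,q_j\rangle=\delta_{ij}$. One has $H'=H_-\oplus H'_+$ with $H_-=\bigoplus\C q_i$ and $H'_+=\prod\C p_i$. Inside the completed Weyl algebra of $H'$, the Lie algebra $\fmp(H')$ is the closed span of $\one$ and
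\[
Q_{ij}=q_iq_j,\qquad E_{ij}=q_ip_j,\qquad P_{ij}=p_ip_j .
\]
Note that $N_j=E_{jj}$. A factor $q_j$ raises the eigenvalue of $N_j$ by one, and a factor $p_j$ lowers it by one. For $m\geq0$, consider the following subalgebras:
\begin{itemize}
\item $\fmp_m$, spanned by $\one$ and the $Q_{ij},E_{ij},P_{ij}$ with $i,j\leq m$;
\item $\fk_m$, the closed span of the $E_{ij},P_{ij}$ with $j>m$;
\item $\mathfrak n_m$, spanned by the $Q_{ij}$ with $i>m$ and the $E_{ij}$ with $i>m\geq j$.
\end{itemize}
Then $\fmp(H')=\mathfrak n_m\oplus\fmp_m\oplus\fk_m$ and $[\fmp_m,\fk_m]\subset\fk_m$. For a representation $V$, let $V_m$ be the $\fmp_m$-module of vectors killed by $\fk_m$. Continuity means that $V=\bigcup_m V_m$.

The lift of $\fsp_F$ to $\fmp(H')$ is the closed span of the products $f\ell$ with $f\in F$ and $\ell\in H'$ \cite[Prop.~5.4]{T1}. We will often use
\[
F_0:=\textstyle\bigoplus_{i>g}\C q_i .
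\]
Here $\fsp_{F_0}$ is the closed span of the $Q_{ij},E_{ij}$ with $i>g$.

\begin{lemma}\label{lem:depth}
\begin{enumerate}[(i)]
\item If $V$ is generated by an $\fmp_n$-submodule $M\subset V_n$, then $V$ has depth at most $n$, and $V_n=M$. In particular, finitely generated representations have finite depth.
\item If $V$ has depth at most $m$, then $V_m=\bigcap_{j>m}\ker N_j$.
\item If $V$ has depth at most $g$, then $V=V_g\oplus\fsp_{F_0}V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the Poincar\'e--Birkhoff--Witt theorem, $V=U(\mathfrak n_n)M$. A monomial in the given basis of $\mathfrak n_n$ maps $M$ to a joint eigenspace of the $N_j$ with $j>n$. The eigenvalues are in $\N$, and they all vanish only for the empty monomial.

(ii) Let $v$ be in the joint kernel, and $j>m$. The vectors $P_{ij}v$, and $E_{ij}v$ for $i\neq j$, have negative $N_j$-eigenvalue, so they vanish. By continuity, $\fk_mv=0$.

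(iii) The space $V$ is the direct sum of the joint eigenspaces of the $N_j$ with $j>g$. Let $V^+$ be the sum of those other than $V_g$. Since these $N_j$ belong to $\fsp_{F_0}$, one has $V^+\subset\fsp_{F_0}V$. Conversely, for $i>g$, the images of $Q_{ij}$ and $E_{ij}$ lie in the sum of the positive eigenspaces of $N_i$, hence in $V^+$.
\end{proof}

\subsection{Representations of depth zero}
Let $V$ have depth $0$. The $P_{ij}$, and the $E_{ij}$ with $i\neq j$, lower $N_j$ and so are locally nilpotent. Hence $V_m$ is an integrable weight module over $\mathfrak{gl}_m=\langle E_{ij}\rangle_{i,j\leq m}$ with weights in $\N^m$, that is, a direct sum of irreducible polynomial representations. A highest weight vector of $V_m$ remains one in $V_{m+1}$. It follows that $V$ is a direct sum of Schur functors evaluated at $H_-$.

Therefore every linear map $u\colon H_-\to H_-$, $q_i\mapsto\sum_ku_{ki}q_k$, induces an operator $u_*$ on $V$. The same holds over any commutative $\C$-algebra. The maps
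\begin{align*}
S^2(H_-)\otimes V&\to V,& q_iq_j\otimes v&\mapsto Q_{ij}v,\\
V&\to S^2(H_-)\otimes V,& v&\mapsto\textstyle\sum q_iq_j\otimes P_{ij}v
\end{align*}
commute with all the $E_{kl}$, so they are natural transformations by Schur's lemma. This gives
\begin{equation}\label{eq:natural}
u_*Q_{ij}=\sum_{k,l}u_{ki}u_{lj}\,Q_{kl}\,u_*,\qquad u_*P(u^tSu)=P(S)\,u_* .
\end{equation}
Let $z_0$ be the projection of $H_-$ onto $\C^g=\langle q_1,\dots,q_g\rangle$ along $F_0$. Then $(z_0)_*$ is the projection of $V$ onto $V_g$ along $\fsp_{F_0}V$.

\subsection{Admissibility}
Let $\Spp$ be the group ind-scheme of bounded symplectic automorphisms of $H'$ preserving $H'_+$ from \cite[\S3.2]{T1}. Its Lie algebra is dense in $\fk_0$, and it permutes transitively the subspaces $F$ occurring in $\widehat{\cA}_g$ \cite[Thm.~3.1]{T1}. Let $\Spp_F$ be the subgroup preserving $F$ and acting trivially on $F^\perp/F$. A representation $V$ is \emph{admissible} if it extends to a module over the Harish-Chandra pair $(\fmp(H'),\Spp)$ such that each $\Spp_F$ acts trivially on $V/\fsp_FV$ \cite[Def.~7.1]{T1}.

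\begin{proof}[Proof of Theorem \ref{thm:criterion}(i)]
Let $V$ be a module over this Harish-Chandra pair. The element $N_j$ generates a subgroup $\mathbb G_m\subset\Spp$, and $E_{lj}$ generates a subgroup $\mathbb G_a$ for $l\neq j$. Thus $N_j$ is diagonalizable and $E_{lj}$ is locally nilpotent. Let $0\neq v\in V_m$ satisfy $N_jv=dv$, and take $l>\max(j,m)$. Then $v$ is a highest weight vector of weight $d$ for the $\mathfrak{sl}_2$-triple $(E_{jl},N_j-N_l,E_{lj})$. Hence $d\in\N$.

Conversely, let $V$ have depth $0$. Over any $\C$-algebra, an element of $\Spp$ factors uniquely as $u\cdot\exp P(w)$, where $u$ is an automorphism of $H_-$, acting contragrediently on $H'_+$, and $w$ is an infinite symmetric matrix. Let it act by $u_*e^{P(w)}$. By functoriality and \eqref{eq:natural}, this makes $V$ a Harish-Chandra module.

By conjugation, it suffices to check the condition on stabilizers for $F=F_0$. Since $H_-\subset F_0^\perp$, an element $\rho\in\Spp_{F_0}$ satisfies $(\rho-1)H_-\subset F_0$. Thus $\rho=u$ with $z_0u=z_0$. Then $(z_0)_*u_*=(z_0)_*$, which says that $\rho$ acts trivially on $V/\fsp_{F_0}V$.
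\end{proof}

\section{Extended abelian varieties and their period matrices}\label{sec:geom}

\subsection{Coordinates}\label{sec:coord}
We recall what we need from \cite{ADC} and \cite[\S2]{T1}. A point of $\widehat{\cA}_g$ is a triple $(Z,F,L)$, where $Z$ is a Lagrangian complement to $H'_+$, the subspace $F\subset Z$ has codimension $g$, and $L\subset F^\perp/F$ is a lattice of rank $2g$, unimodular for $\frac1{2\pi i}\langle\,,\rangle$. The Lagrangian $F^\perp_+:=F^\perp\cap H'_+$ satisfies the Riemann positivity condition and is the fiber of the Hodge bundle $\mathbb E$. The space $Z/F$ is its complex conjugate, so $Z$ is determined by $(F,L)$.

A \emph{marking} is a basis $\alpha_a,\beta_a$ of the lattice $(-2\pi i)^{-1/2}L$ which is symplectic, with $\langle\alpha_a,\beta_b\rangle=\delta_{ab}$. From now on, $a,b\in\{1,\dots,g\}$. Marked triples form the extended Siegel space $\widehat{\cH}_g$, and $\widehat{\cA}_g=\widehat{\cH}_g/\Gamma$ with $\Gamma=\mathrm{Sp}(2g,\mathbb Z)$.

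Given a marking, let $Z_\beta\subset F^\perp$ be the preimage of $\langle\beta_1,\dots,\beta_g\rangle$. This is a Lagrangian complement to $H'_+$. The spaces $F^\perp_+$ and $Z_\beta$ have unique bases of the form
\begin{equation}\label{eq:bases}
\begin{aligned}
h_a&=\textstyle\sum_jz_{aj}p_j\ \equiv\ \alpha_a-\sum_b\tau_{ab}\beta_b &&\pmod F,\\
\zeta_i&=q_i-\textstyle\sum_jw_{ij}p_j\ \equiv\ \sum_az_{ai}\beta_a &&\pmod F .
\end{aligned}
\end{equation}
Here $\tau$ lies in the Siegel upper half-space $\cH_g$, the $g\times\infty$ matrix $z$ has rank $g$, and $w$ is an infinite symmetric matrix. Conversely, any such $(\tau,z,w)$ defines a marked triple by \eqref{eq:bases}, with $F=\{\sum e_i\zeta_i: ze=0\}$. We use these as coordinates on $\widehat{\cH}_g$. The topology is the product topology, and $\sO$ is the sheaf of functions which are locally holomorphic functions of finitely many coordinates.

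\begin{remark}
The parametrization in \cite{T1,T2} records $Z$ instead of $Z_\beta$. This amounts to replacing $w$ by $w-z^t(\tau-\bar\tau)^{-1}z$, a polynomial change of coordinates for each fixed $\tau$. By Lemma \ref{lem:theta} below, $(\tau,z,w)$ are holomorphic for the complex structure given by the uniformization $T\widehat{\cA}_g\cong\fsp(H')/\fsp_F$. This is the structure on which the $\sD$-module $\hV(V)$ is based.
\end{remark}

Substituting the marking $(A\alpha+B\beta,\,C\alpha+D\beta)$ in \eqref{eq:bases}, one finds that $\gamma\in\Gamma$ acts by
\begin{equation}\label{eq:Gamma}
\begin{gathered}
\gamma(\tau,z,w)=(\gamma\tau,\ uz,\ w+z^tSz),\\
u=(C\tau+D)^{-t},\qquad S=-(C\tau+D)^{-1}C .
\end{gathered}
\end{equation}
Let $\Sym_n$ be the space of symmetric $n\times n$ matrices. The same formula defines an action on $\cH_{g,n}:=\cH_g\times\mathrm{Mat}_{g\times n}\times\Sym_n$, and we set
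\[
\cA_{g,n}:=[\cH_{g,n}/\Gamma].
\]
This is a $\Sym_n$-torsor over the total space of $(\mathbb E^\vee)^{\oplus n}$. Truncating $z$ and $w$ gives an equivariant open surjection $\pi_n\colon\widehat{\cH}_g\to\cH_{g,n}$ with connected fibers.

\subsection{Symplectic uniformization}
Let $I=\{1',\dots,g'\}\sqcup\{1,2,\dots\}$, and let $I_m$ be obtained by omitting the integers larger than $m$. For $\mu,\nu\in I$, define
\[
(\Omega_{\mu\nu})=\begin{pmatrix}\tau&z\\z^t&w\end{pmatrix},\qquad
\partial_{\mu\nu}=(1+\delta_{\mu\nu})\frac{\partial}{\partial\Omega_{\mu\nu}} .
\]
Extend the symbols $Q,E,P$ to indices in $I$, and set $\theta(\one)=c$ and
\begin{equation}\label{eq:theta}
\begin{gathered}
\theta(P_{\mu\nu})=\partial_{\mu\nu},\qquad
\theta(E_{\mu\nu})=\sum_{\sigma}\Omega_{\mu\sigma}\partial_{\sigma\nu},\\
\theta(Q_{\mu\nu})=\sum_{\sigma,\kappa}\Omega_{\mu\sigma}\Omega_{\nu\kappa}\partial_{\sigma\kappa}+c\,\Omega_{\mu\nu}.
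\end{gathered}
\end{equation}
Write $\theta_m$ for these formulas with all indices restricted to $I_m$. They give the classical action of $\fsp_{2(g+m)}$ in weight $c/2$ on functions of a symmetric matrix. In particular, the unprimed indices give an action of $\fmp(H')$, and the primed indices give a \emph{commuting} action of a copy $\fmp'_g$ of $\fmp_g$.

\begin{lemma}\label{lem:theta}
For $X\in\fmp(H')$, the symbol of $\theta(X)$ is the uniformizing vector field of $X$. For $c=2$, the operators $\theta(X)$ give the action on $\Lambda$ from \cite[Thm.~6]{T1} in the frame $h_1\wedge\dots\wedge h_g$.
\end{lemma}

\begin{proof}
The marking identifies $F^\perp/F$ with a fixed space $W$. Give $W$ the opposite symplectic form, and put $q_{a'}=-\alpha_a$ and $p_{a'}=-\beta_a$. By \eqref{eq:bases}, the graph of $F^\perp\to W$ is the Lagrangian in $H'\oplus W$ with basis $q_\mu-\sum_\nu\Omega_{\mu\nu}p_\nu$. Applying $1-\epsilon X$, with $\epsilon^2=0$, and renormalizing this basis gives the symbols in \eqref{eq:theta}.

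The action on $\Lambda$ is the action on the determinant line of $F^\perp$ in the Sato Grassmannian, and $\one$ acts by $2$ \cite[\S6]{T1}. The quotient $F^\perp/Z_\beta$ is equivariantly trivialized by the $\alpha_a$. Hence $\Lambda$ is the determinant line of $Z_\beta$, and $h_1\wedge\dots\wedge h_g$ is its standard trivialization over the big cell. This trivialization is fixed by $\fk_0$. The operator $1-\epsilon Q_{ij}$ changes the isomorphism $Z_\beta\to H_-$ by an operator of determinant $1-2\epsilon w_{ij}$. So $Q_{ij}$ acts on the frame by $\pm2w_{ij}$. The sign is $+$ because $[P_{11},Q_{11}]=4E_{11}+2\cdot\one$.
\end{proof}

\subsection{Twisted $\sD$-modules}
By a $\sD$-module on $\widehat{\cH}_g$ we mean an $\sO$-module with commuting operators $\partial_{\mu\nu}$ satisfying the Leibniz rule, such that each section is locally killed by all but finitely many of them. The frame of Lemma \ref{lem:theta} turns an action of $\frac c2\sF_\Lambda$ into an action of the $\partial_{\mu\nu}$. A twisted $\sD$-module on $\widehat{\cA}_g$ or $\cA_{g,n}$ is thus a $\sD$-module on $\widehat{\cH}_g$ or $\cH_{g,n}$ with a $\Gamma$-equivariant structure compatible with that of $\frac c2\sF_\Lambda$. It \emph{descends} from $\widehat{\cA}_g$ to $\cA_{g,n}$ if it is isomorphic to a pull-back.

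By \cite[\S6 and Thm.~8.1]{T1}, the Lie algebroid $\fmp(H'(\sO))$ surjects onto $\sF_\Lambda$ with kernel $\fsp_F(\sO)$, and its natural action on $V\otimes\sO$ induces an action of $\frac c2\sF_\Lambda$ on
\[
\hV(V)=V\otimes\sO\,\big/\,\fsp_F(\sO)(V\otimes\sO).
\]
The fibers of this sheaf are the spaces $V/\fsp_FV$. Each $v\in V$ defines a $\Gamma$-invariant section, and $\theta(X)v=Xv$ by Lemma \ref{lem:theta}. For $v\in V_m$ and $j>m$, the equations $P_{ij}v=E_{ij}v=0$ give $\partial_{ij}v=0$ and $\sum_az_{ai}\partial_{a'j}v=0$ for all $i$. Since $z$ has rank $g$, we get
\begin{equation}\label{eq:horizontal}
\partial_{\mu j}v=0\qquad\text{for }v\in V_m,\ j>m,\ \mu\in I .
\end{equation}
So $\hV(V)$ is a $\sD$-module in the above sense.

\begin{lemma}\label{lem:ff}
For a $\sD$-module $\sM$ on $\cH_{g,n}$, the subsheaf of $\pi_{n*}\pi_n^*\sM$ killed by all $\partial_{\mu j}$ with $j>n$ is $\sM$. Hence $\pi_n^*$ is fully faithful, and a twisted $\sD$-module on $\widehat{\cA}_g$ descends to $\cA_{g,n}$ as soon as its underlying $\sD$-module on $\widehat{\cH}_g$ is a pull-back via $\pi_n$.
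\end{lemma}

\begin{proof}
For $x\in\widehat{\cH}_g$, let $\sO_{m,x}$ be the local ring of $\cH_{g,m}$ at $\pi_m(x)$. These rings are noetherian, the inclusions between them are flat, and their union is $\sO_x$. A germ of $\pi_n^*\sM$ at $x$ lies in a submodule $\sO_{m,x}\otimes_{\sO_{n,x}}M$, with $M$ a finitely generated submodule of the stalk of $\sM$. By Krull's intersection theorem, this submodule embeds in $M[[y]]$, where $y$ denotes the fiber coordinates of $\cH_{g,m}\to\cH_{g,n}$ centered at $x$. So a germ killed by the $\partial/\partial y$ lies in $M$. The first statement follows, as $\pi_n$ has local sections and connected fibers.

The factor $\det(C\tau+D)$ is constant along the fibers of $\pi_n$. Hence $\Gamma$ preserves this subsheaf, and the equivariant structure descends.
\end{proof}

\section{An algebraic model for the coinvariants}\label{sec:model}

Let $\aO=\C[\Omega_{\mu\nu}]$, and let $\aD$ be the Weyl algebra generated by $\aO$ and the $\partial_{\mu\nu}$. Define $\aO_m$ and $\aD_m$ in the same way using $I_m$. For a $\aD$-module $M$, let $M_m$ be the $\aD_m$-module of elements killed by all $\partial_{\mu j}$ with $j>m$. We call $M$ \emph{smooth} if $M=\bigcup M_m$. In this case, $\theta$ defines commuting actions of $\fmp(H')$ and $\fmp'_g$ on $M$.

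For a representation $V$, let $\aM(V)$ be the $\aD$-module generated by the vector space $V$ with relations
\[
\partial_{\mu j}v=0,\qquad\theta_m(X)v=Xv\qquad\text{for }m\geq0,\ v\in V_m,\ j>m,\ X\in\fmp_m .
\]
This module is smooth, and $V\to\aM(V)$ is $\fmp(H')$-linear.

\begin{proposition}\label{prop:model}
\begin{enumerate}[(i)]
\item Every $\fmp(H')$-linear map from $V$ to a smooth $\aD$-module extends uniquely to a $\aD$-linear map from $\aM(V)$.
\item One has $\hV(V)\cong\sO\otimes_{\aO}\aM(V)$ as $\sD$-modules on $\widehat{\cH}_g$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We must show that an element $s$ of a smooth module which is killed by $\theta(\fk_m)$ is killed by $\partial_{\mu j}$ for $j>m$. For $\mu$ unprimed, this is clear. For $\mu=a'$, take $l$ large enough that $\partial_{a'l}s=0$, and use
\begin{equation}\label{eq:comm}
[\partial_{a'l},\theta(E_{lj})]=\partial_{a'j}.
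\end{equation}

(ii) By \eqref{eq:horizontal}, the relations of $\aM(V)$ hold in $\hV(V)$. This gives a map of $\sD$-modules from right to left. The natural map $V\otimes\sO\to\sO\otimes_\aO\aM(V)$ commutes with $\fmp(H'(\sO))$. This acts on the target through $\frac c2\sF_\Lambda$, so $\fsp_F(\sO)$ acts there by zero. We obtain a map of $\sD$-modules from left to right. Both maps are the identity on $V$, which generates both sides.
\end{proof}

\begin{lemma}\label{lem:SvN}
Let $M$ be a smooth $\aD$-module generated by elements on which each $\partial_{\mu j}$ with $j>n$ is nilpotent. Then $M=\aO\otimes_{\aO_n}M_n$, and $M$ has depth at most $n$.
\end{lemma}

\begin{proof}
The operators $\mathrm{ad}\,\partial_{\mu j}$ are locally nilpotent on $\aD$, so the $\partial_{\mu j}$ with $j>n$ are locally nilpotent on $M$. The first statement is now the algebraic Stone--von Neumann theorem: a module over a Weyl algebra in variables $y$, each element of which is killed by all but finitely many monomials in the $\partial/\partial y$, is $\C[y]$ tensored with their joint kernel (see \cite[Lemma 9.13]{Kac}). For $j>n$, the operator $\theta(N_j)=\sum_\sigma\Omega_{j\sigma}\partial_{\sigma j}$ acts on a monomial times an element of $M_n$ by the number of occurrences of the index $j$ in the monomial.
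\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:descent}]
Let $v\in V_m$, $j>n$, and $l>\max(j,m)$. The operators $P_{ij}$ and $E_{lj}$ lower $N_j$, so they are nilpotent on $v$. Thus $\partial_{ij}$ is nilpotent on $v$ in $\aM(V)$. The commutator \eqref{eq:comm} commutes with both of its arguments, and $\partial_{a'l}v=0$. Hence
\[
e!\,\partial_{a'j}^{\,e}\,v=\partial_{a'l}^{\,e}\big(E_{lj}^{\,e}v\big)=0\qquad\text{for }e\gg0 .
\]
By Lemma \ref{lem:SvN} and Proposition \ref{prop:model}, $\hV(V)$ is the pull-back via $\pi_n$ of
\[
\VV(V):=\sO_{\cH_{g,n}}\otimes_{\aO_n}\aM(V)_n .
\]
By Lemma \ref{lem:ff}, it descends to $\cA_{g,n}$.

If $V$ is finitely generated, it has finite depth by Lemma \ref{lem:depth}. Moreover, $\aM(V)$ is finitely generated over $\aD$, so $\aM(V)_n$ is finitely generated over the noetherian ring $\aD_n$. Hence $\VV(V)$ is coherent.
\end{proof}

\section{Necessary conditions for descent}\label{sec:nec}

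\subsection{Annihilators}
For $v\in V_m$, let $\mathfrak a_m(v)\subset\aD_m$ be the left ideal annihilating the image of $v$ in $\aM(V)$.

\begin{lemma}\label{lem:ann}
The ideal $\mathfrak a_m(v)$ is stable under $\mathrm{ad}\,\theta_m(Y)$ for all $Y\in\fmp'_g$.
\end{lemma}

\begin{proof}
The map $V\to\aM(V)$ given by $v\mapsto\theta(Y)v$ is $\fmp(H')$-linear. By Proposition \ref{prop:model}(i), it extends to a $\aD$-linear endomorphism $R$ of $\aM(V)$. If $Tv=0$, then $T\theta_m(Y)v=R(Tv)=0$, hence $[\theta_m(Y),T]v=0$.
\end{proof}

We will use the following consequence of Taylor's formula. Let $y$ be one of the coordinates, and let $T$ belong to a left ideal stable under $\mathrm{ad}(\partial/\partial y)$. If $T$ does not involve $\partial/\partial y$, then for any $y_0\in\C$ the ideal also contains
\begin{equation}\label{eq:taylor}
T|_{y=y_0}=\sum_{s\geq0}\frac{(y_0-y)^s}{s!}\,\mathrm{ad}(\partial/\partial y)^s\,T .
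\end{equation}
For the annihilator of $v\in V_m$, this applies to the $\Omega_{\mu l}$ with $l>m$, because $\partial_{\mu l}v=0$. By Lemma \ref{lem:ann} with $Y=P_{a'b'}$, it also applies to the $\tau_{ab}$.

\subsection{From finiteness to nilpotence}
Consider the following condition on $\hV(V)$:
\begin{itemize}
\item[$(\mathrm F_n)$] for all $x\in\widehat{\cH}_g$, $a\leq g$, and $j>n$, each germ at $x$ lies in a finitely generated $\sO_x$-submodule stable under $\partial_{a'j}$.
\end{itemize}
It holds if $\hV(V)$ descends to $\cA_{g,n}$, since each germ is then a finite combination of germs killed by $\partial_{a'j}$. It also holds, with $n=0$, if the stalks are finitely generated. The next statement is the key step.

\begin{proposition}\label{prop:key}
Assume $(\mathrm F_n)$. For $v\in V$, $a\leq g$, and $j>n$, there exists $e$ such that
\[
\partial_{a'j}^{\,e}\,v=0\quad\text{and}\quad\theta(E_{a'j})^e\,v=0\qquad\text{in }\aM(V).
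\]
\end{proposition}

\begin{proof}
Write $\partial=\partial_{a'j}$, and choose $m\geq j$ with $v\in V_m$. Fix $\tau_0\in\cH_g$ and $w_0\in\Sym_m$. Since $\pi_m$ is surjective, there is a point $x\in\widehat{\cH}_g$ with
\[
\pi_m(x)=(\tau_0,0,w_0).
\]
Choose finitely many generators, including $v$, of a $\partial$-stable submodule of the stalk at $x$. The action of $\partial$ on them is given by a matrix with entries in some $\sO_{m',x}$. Their span over $\sO_{m',x}$ is then $\partial$-stable and noetherian. Hence
\[
\partial^ev\in\textstyle\sum_{s<e}\sO_x\,\partial^sv\qquad\text{for some }e .
\]
By Proposition \ref{prop:model}(ii) and the flatness of $\sO_x$ over $\aO$, there is a relation
\[
\Big(f\partial^e+\sum_{s<e}f_s\partial^s\Big)v=0\quad\text{in }\aM(V),\qquad f,f_s\in\aO,\quad f(x)\neq0 .
\]
Using \eqref{eq:taylor}, specialize $\tau$ and the coordinates outside $\aO_m$ to their values at $x$. We may thus assume that $f$ and the $f_s$ are polynomials in $(z,w)\in\mathrm{Mat}_{g\times m}\times\Sym_m$, with $f(0,w_0)\neq0$.

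By Lemma \ref{lem:ann}, the ideal $\mathfrak a_m(v)$ is homogeneous for the grading defined by $\mathrm{ad}\,\theta_m(\sum_bE_{b'b'})$. In this grading, $z$, $w$, and $\partial$ have degrees $1$, $0$, and $-1$. The component of degree $-e$ of the relation is therefore
\[
f(0,w)\,\partial^ev=0 .
\]
The polynomials $\varphi(w)$ such that $\varphi\,\partial^ev=0$ for some $e$ form an ideal. As $w_0$ was arbitrary, this ideal has no zero in $\Sym_m$, so it contains $1$. Hence $\partial^e\in\mathfrak a_m(v)$ for some $e$.

Finally, one has $[Q_{a'a'},P_{a'j}]=-2E_{a'j}$ and $[Q_{a'a'},E_{a'j}]=0$. Applying $\mathrm{ad}\,\theta_m(Q_{a'a'})$ to $\partial^e$ exactly $e$ times gives $(-2)^e\,e!\,\theta_m(E_{a'j})^e$. This lies in $\mathfrak a_m(v)$ by Lemma \ref{lem:ann}.
\end{proof}

\begin{proposition}\label{prop:quot}
Assume $(\mathrm F_0)$. Then the image $V'$ of $V$ in $\aM(V)$ has depth $0$, and $\hV(V)\to\hV(V')$ is an isomorphism.
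\end{proposition}

\begin{proof}
Let $v\in V$ and $i,j\geq1$. The operators $X=\partial_{1'i}$ and $Y=\theta(E_{1'j})$ are nilpotent on $v$ in $\aM(V)$, by Proposition \ref{prop:key}. Their commutator is $\partial_{ij}$, which commutes with both. Invert $\partial_{ij}$ on $\aM(V)$. Then $X\partial_{ij}^{-1}$ and $Y$ generate a Weyl algebra. The submodule generated by the image of $v$ is free over $\C[Y]$, by the Stone--von Neumann theorem. As $Y$ is nilpotent on $v$, this image is zero. In other words, $\partial_{ij}$ is nilpotent on $v$.

By Lemma \ref{lem:SvN}, $\aM(V)$ has depth $0$, and hence so does $V'$. By Proposition \ref{prop:model}(i), the inclusion $V'\subset\aM(V)$ induces an inverse to $\aM(V)\to\aM(V')$. We conclude by Proposition \ref{prop:model}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}(ii) and (iii)]
Part (ii) follows from Theorem \ref{thm:descent} and Proposition \ref{prop:quot}.

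For (iii), let $v\in V_m$. Choose $g$, larger than $m$ and than the depth of $V$, for which $\hV(V)$ descends to $\cA_{g,n}$. By Lemma \ref{lem:depth}(iii), $V_g$ maps isomorphically onto the fiber of $\hV(V)$ at a point $(\tau,z_0,0)$, where $F=F_0$. In particular, $V_m$ injects into $\aM(V)$.

Let $n<j\leq m$ and $a\leq m$. By Proposition \ref{prop:key}, $\theta_m(E_{a'j})^e\in\mathfrak a_m(v)$ for some $e$. This operator involves no derivative in $\tau$. Setting $\tau=0$ by \eqref{eq:taylor}, we get
\[
\Big(\sum_{i\leq m}z_{ai}\partial_{ij}\Big)^ev=0\quad\text{in }\aM(V).
\]
The value of the left-hand side at $(\tau,z_0,0)$ is the class of $P_{aj}^{\,e}v\in V_m$. Hence $P_{aj}^{\,e}v=0$. Together with Proposition \ref{prop:key} and the relations of $\aM(V)$, this shows that every $\partial_{\mu j}$ with $j>n$ is nilpotent on $v$.

By Lemma \ref{lem:SvN}, the submodule $\aD v$ has depth at most $n$. So for $j>n$, some product $N_j(N_j-1)\cdots(N_j-d)$ kills $v$ in $\aM(V)$, and hence in $V_m$. As $v$ was arbitrary, $V$ has depth at most $n$.
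\end{proof}

\section{Coinvariants on families of abelian varieties}\label{sec:Ag}

\subsection{The sheaves on $\cA_g$}
Let $V$ have depth $0$. View $z$ as a linear map $H_-\to\C^g\subset H_-$, and define
\begin{equation}\label{eq:Phi}
\Phi\colon V\to V_g\otimes\aO,\qquad\Phi(v)=z_*\,e^{P(w)}v .
\end{equation}
For a Fock module, this is a version of the usual Gaussian kernel of the oscillator representation.

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
(i) Make $V_g\otimes\aO$ a smooth $\aD$-module by letting $\partial_{a'b'}$ act as $\nabla_{ab}$, and the other $\partial_{\mu\nu}$ by differentiation. We claim that $\Phi(Xv)=\theta(X)\Phi(v)$. For $X=P_{ij}$, this is clear. For the other generators, one has
\begin{align*}
e^{P(w)}E_{ij}e^{-P(w)}&=E_{ij}+\textstyle\sum_kw_{ik}P_{kj},\\
e^{P(w)}Q_{ij}e^{-P(w)}&=Q_{ij}+\textstyle\sum_k(w_{jk}E_{ik}+w_{ik}E_{jk})+\sum_{k,l}w_{ik}w_{jl}P_{kl}+c\,w_{ij}.
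\end{align*}
Functoriality and \eqref{eq:natural} give
\[
z_*E_{ij}=\sum_az_{ai}\,\partial_{a'j}(z_*),\qquad z_*Q_{ij}=\sum_{a,b}z_{ai}z_{bj}\,Q_{ab}\,z_* .
\]
Since $\Phi(v)$ does not depend on $\tau$, these identities combine to give \eqref{eq:theta}. This proves the claim.

By Proposition \ref{prop:model}, $\Phi$ induces a map of $\sD$-modules $\hV(V)\to\pi_0^*(V_g\otimes\sO)$. By Theorem \ref{thm:descent} and Lemma \ref{lem:ff}, it is the pull-back of a map $\VV(V)\to V_g\otimes\sO$ on $\cH_g$. The latter is recovered by restricting to the section $\tau\mapsto(\tau,z_0,0)$ of $\pi_0$. Along this section, $F=F_0$ is constant, and the map is
\[
(z_0)_*\colon(V/\fsp_{F_0}V)\otimes\sO\to V_g\otimes\sO .
\]
This is an isomorphism.

With $u$ and $S$ as in \eqref{eq:Gamma}, the identities \eqref{eq:natural} give
\begin{equation}\label{eq:equiv}
(uz)_*\,e^{P(w+z^tSz)}=u_*e^{P(S)}\,z_*e^{P(w)} .
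\end{equation}
Thus $\Phi(v)(\gamma x)=J(\gamma,\tau)\Phi(v)(x)$. The sections $v$ are $\Gamma$-invariant and generate $\hV(V)$, so the factor of automorphy is $J$. By Lemma \ref{lem:depth}(ii), the functor $V\mapsto V_g$ is exact and commutes with tensor products.

(ii) Let $M$ be an $\fmp_g$-module as in the statement. It is a polynomial representation of $\mathfrak{gl}_g$, so $u_*$ is defined for all $g\times g$ matrices $u$. The identities \eqref{eq:natural} hold for invertible $u$, hence for all $u$. Define $\Phi\colon M\to M\otimes\aO$ by \eqref{eq:Phi}, truncating $z$ and $w$ to $g\times g$ matrices. The computation in (i) shows that $\Phi$ is $\fmp_g$-linear. It is injective, as one sees at $z=1$, $w=0$, and its image is killed by $\fk_g$. Let $V\subset M\otimes\aO$ be the $\fmp(H')$-submodule generated by $\Phi(M)$. It has depth $0$ by Lemma \ref{lem:SvN}, and $V_g\cong M$ by Lemma \ref{lem:depth}(i).
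\end{proof}

\begin{example}
Filtering $V_g$ by the eigenvalues of $N_1+\dots+N_g$ gives an increasing filtration of $\VV(V)$ whose graded pieces are sums of Schur functors of $\mathbb E^\vee$. For the Heisenberg vertex algebra of rank one and level one, $V_g=\C[q_1,\dots,q_g]$, and $e^{P(S)}$ is a heat operator. The associated graded sheaf is the symmetric algebra of $\mathbb E^\vee$, whose fibers are the coinvariants at level zero \cite[Thm.~3]{T2}.
\end{example}

\subsection{Vector bundles of coinvariants}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Condition $(\mathrm F_0)$ holds, so by Proposition \ref{prop:quot} we may assume that $V$ has depth $0$. By Theorem \ref{thm:explicit}, $V_g$ is nonzero and finite-dimensional. Embed $\fsp_{2g}$ in $\fmp_g$ by
\[
\begin{pmatrix}U&T\\S&-U^t\end{pmatrix}\mapsto
\sum U_{ab}\big(E_{ab}+\tfrac12\delta_{ab}\one\big)+\tfrac12\sum T_{ab}Q_{ab}-P(S).
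\]
Then $V_g$ integrates to a representation $\varrho$ of $\mathrm{Sp}(2g,\C)$. The entries of its weights are the eigenvalues of the $N_a+c/2$. They are integers, they lie in $c/2+\N$, and their set is stable under change of sign. Hence $c=-2k$ with $k\in\N$, and all entries lie in $[-k,k]$. Conversely, any such pair $(k,\varrho)$ occurs, by Theorem \ref{thm:explicit}(ii).

On $V_g$, one has $u_*=\det(u)^k\,\varrho(\mathrm{diag}(u,u^{-t}))$. Put $n(\tau)=\left(\begin{smallmatrix}1&\tau\\0&1\end{smallmatrix}\right)$. With $u$ and $S$ as in \eqref{eq:Gamma},
\[
n(\gamma\tau)^{-1}\,\gamma\,n(\tau)=\begin{pmatrix}u&0\\0&u^{-t}\end{pmatrix}\begin{pmatrix}1&0\\-S&1\end{pmatrix}.
\]
So the change of trivialization $f\mapsto\varrho(n(\tau))f$ turns $J(\gamma,\tau)$ into $\det(C\tau+D)^{-k}\varrho(\gamma)$. Since $\varrho(n(\tau))=\exp(\frac12\sum\tau_{ab}Q_{ab})$, it turns $\nabla$ into the trivial connection.
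\end{proof}

In particular, a vector bundle of coinvariants of rank $r$ has Chern character $r\exp(\frac c2\,c_1(\Lambda))$ in rational cohomology.

\begin{example}
The Fock space $V=\bigwedge(H_-\otimes\C^{2k})$ of $k$ pairs of symplectic fermions \cite{Kau} is a representation of $\fmp(H')$ with $c=-2k$, via the $\mathrm{Sp}(2k)$-invariant quadratic expressions in the modes. The operator $N_j$ counts the factors in $q_j\otimes\C^{2k}$, so $V$ has depth $0$. The $\fsp_{2g}$-module $V_g=\bigwedge(\C^g\otimes\C^{2k})$ has character $\prod_a(1+x_a)^k(1+x_a^{-1})^k$. Thus $\VV(V)$ has rank $4^{gk}$, and $\mathbb L_\varrho$ is the local system with fiber $H^*(X^k,\C)$ at the PPAV $X$.
\end{example}

\subsection{Global sections}
We use Freitag's vanishing theorem \cite{Fr}, see also \cite[\S4]{vdG}. Let $g\geq2$, and let $\rho$ be an irreducible representation of $\mathrm{GL}_g$ of highest weight $\lambda_1\geq\dots\geq\lambda_g$ with $\lambda_g\leq0$. If a nonzero holomorphic function on $\cH_g$ satisfies $f(\gamma\tau)=\rho(C\tau+D)f(\tau)$ for all $\gamma\in\Gamma$, then $\rho$ is trivial and $f$ is constant.

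\begin{proof}[Proof of Theorem \ref{thm:sections}]
The natural map is $v\mapsto\Phi(v)$. Let $\iota\colon\C^n\to\C^g$ be the standard inclusion. For $v\in V_n$, the value of $\Phi(v)$ at $(z,w)=(\iota,0)$ is $v$. This proves injectivity.

A global section is a holomorphic map $f$ from $\cH_{g,n}$ to a finite-dimensional subspace of $V_g$ such that $f(\gamma x)=J(\gamma,\tau)f(x)$. With $u$ and $S$ as in \eqref{eq:Gamma}, this equation reads
\begin{equation}\label{eq:functional}
\begin{gathered}
u_*^{-1}f(\gamma\tau,uz,w)=\big(e^{\delta_S}f\big)(\tau,z,w),\\
\delta_S:=P(S)-\tfrac12\textstyle\sum_{i,j}(z^tSz)_{ij}\,\partial_{ij}.
\end{gathered}
\end{equation}
Expand $f$ in powers of $z$. Assign weight $d-e$ to the term of degree $e$ in $z$ on which $\sum_aN_a$ acts by $d$. Then $f=\sum_{r\leq r_0}f_r$, each $f_r$ is polynomial in $z$, and $\delta_S$ lowers the weight by $2$. Assume $f_{r_0}\neq0$.

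For fixed $w$, the top term $f_{r_0}$ is a Siegel modular form with values in $V_g\otimes\C[z]$. As representations of $C\tau+D$, the space $V_g$ is a sum of duals of polynomial representations, and $\C[z]$ is a sum of polynomial representations with at most $n<g$ rows. So every constituent of the tensor product has $\lambda_g\leq0$. By Freitag's theorem, $f_{r_0}$ is independent of $\tau$ and $\mathrm{GL}_g$-invariant. In particular, $r_0=0$.

The part of weight $-2$ of \eqref{eq:functional} is
\[
u_*^{-1}f_{-2}(\gamma\tau,uz,w)-f_{-2}(\tau,z,w)=\delta_Sf_0 .
\]
For fixed $w$, the assignment $S\mapsto\delta_Sf_0$ is a $\mathrm{GL}_g$-equivariant map from the irreducible representation $\Sym_g$ to $V_g\otimes\C[z]$. Suppose it is nonzero. Applying an equivariant left inverse to $f_{-2}$ gives a holomorphic map $\eta\colon\cH_g\to\Sym_g$ with $u^t\eta(\gamma\tau)u-\eta(\tau)=S$. The form $\omega=\mathrm{tr}(\eta\,d\tau)$ then satisfies
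\[
\gamma^*\omega-\omega=-d\log\det(C\tau+D),
\]
so it defines a holomorphic connection on $\Lambda$. This is impossible: the boundary of the Satake compactification has codimension $g\geq2$, so a level cover of $\cA_g$ contains complete curves, and $\Lambda$ has positive degree on them.

Hence $\delta_Sf_0=0$ for all $S$, and $f_0$ itself satisfies \eqref{eq:functional}. The section $f-f_0$ has only negative weights, so it vanishes by the above. Thus $f=f_0$ is independent of $\tau$ and satisfies
\[
f(uz,w+z^tSz)=u_*e^{P(S)}f(z,w)\qquad\text{for all }u\in\mathrm{GL}_g,\ S\in\Sym_g .
\]
The vector $v=f(\iota,0)$ is fixed by the diagonal matrices fixing $\iota$, so $v\in V_n$. By \eqref{eq:equiv}, which holds for all $u$ and $S$, the functions $f$ and $\Phi(v)$ agree on the orbit of $(\iota,0)$. This orbit is the dense set where $z$ has rank $n$. Hence $f=\Phi(v)$.
\end{proof}

\section{Coinvariants on the universal abelian variety}\label{sec:X}

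We recall the setting of \cite[\S\S2.4, 3.5, 5, 7, 8.3]{T1}. The space $\widehat{\cX}_g$ is covered by the space of pairs consisting of a point of $\widehat{\cH}_g$ and a class $h\in H'/F$. The stabilizer $\mathfrak i(x)\subset\widetilde{\mathscr U}_2(H)$ of such a pair $x$ is the closed span of the elements $\hat f$ and $\hat f\hat\ell$, for $f\in F$ and $\ell\in H'$, where $\hat\ell=\ell-\langle\ell,h\rangle\one$. The sheaf $\hV(V)$ has fibers $V/\mathfrak i(x)V$.

A representation is admissible if it extends to a Harish-Chandra module for the group $\Spp\ltimes H'_+$, such that the elements $(\rho,y)$ with $\rho\in\Spp_F$ and $\rho(h)+y\equiv h\pmod F$ act trivially on $V/\mathfrak i(x)V$. In this case, $\hV(V)$ descends to $\cX_g$ \cite[Thms.~3 and 4]{T1}.

\begin{proof}[Proof of Theorem \ref{thm:X}]
(i) A Harish-Chandra module has depth $0$, by the proof of Theorem \ref{thm:criterion}(i). Conversely, let $V$ have depth $0$. Then $H'_+$ acts locally nilpotently, so its action exponentiates. The maps $q_i\otimes v\mapsto q_iv$ and $v\mapsto\sum q_i\otimes p_iv$ are natural, as in \eqref{eq:natural}. Hence $V$ is a Harish-Chandra module for $\Spp\ltimes H'_+$.

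Acting by this group, we may assume that $F=F_0$ and $h\in H_-$. Then $h\in F_0^\perp$, so $\mathfrak i(x)=\fsp_{F_0}\oplus F_0$. Since $q_i$ raises $N_i$, one has $F_0V\subset\fsp_{F_0}V$. The space of coinvariants is thus $V/\fsp_{F_0}V\cong V_g$. For $(\rho,y)$ as above, $\rho(h)-h\in F_0$, so $y=0$. We have already seen that $\rho$ acts trivially on $V/\fsp_{F_0}V$.

(ii) Sufficiency follows from (i). For necessity, we adjoin an index $0$ to $I$. The class $h$ is determined by the coordinates
\[
\Omega_{0i}=\langle\zeta_i,h\rangle,\qquad\Omega_{0a'}=-\langle h_a,h\rangle .
\]
The $\tau_{ab}$ and $\Omega_{0a'}$ are local coordinates on $\cX_g$, and the others are fiber coordinates. Put $p_j=P_{0j}$, $q_i=E_{i0}$, and $\partial_{00}=c$, and let the sums in \eqref{eq:theta} run over $I\cup\{0\}$. No variable $\Omega_{00}$ occurs, so we obtain an action $\theta$ of $\widetilde{\mathscr U}_2(H)$ by first-order differential operators. It commutes with the operators given by $\fmp'_g$, $P_{0a'}$, and $E_{a'0}$. The symbols are the uniformizing vector fields, as one sees by differentiating \eqref{eq:bases} and the new coordinates.

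At each point $x$, the term of order zero of $\theta$ defines a continuous character of $\mathfrak i(x)$. This character vanishes, because commutators are dense in $\mathfrak i(x)$ \cite[proof of Prop.~5.3]{T1}. Hence $\theta$ trivializes the twisting, and $\hV(V)$ becomes a $\sD$-module with $\theta(X)v=Xv$.

Define $\aM(V)$ as before, adding the $p_i,q_i$ with $i\leq m$ to $\fmp_m$. Proposition \ref{prop:model} and Lemmas \ref{lem:SvN} and \ref{lem:ann} hold with the same proofs: \eqref{eq:comm} remains valid with $0$ in place of $a'$, and Lemma \ref{lem:ann} now applies also to $Y=P_{0a'}$ and $Y=E_{a'0}$.

Suppose that $\hV(V)$ descends to $\cX_g$. Then $(\mathrm F_0)$ holds. Indeed, $\partial_{a'j}$ is tangent to the fibers, and changing the trivialization of the twisting only adds a function to it. The proof of Proposition \ref{prop:key} applies, if we specialize the $\Omega_{0a'}$ together with $\tau$, and treat the $\Omega_{0i}$, which have degree $0$, together with $w$. So each $\partial_{a'j}$ is nilpotent on each $v\in V$. So is each $\partial_{ij}$, as in Proposition \ref{prop:quot}.

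Finally, $[E_{a'0},P_{a'j}]=-P_{0j}$ and $[E_{a'0},P_{0j}]=0$. Applying $\mathrm{ad}\,\theta(E_{a'0})$ to $\partial_{a'j}^{\,e}$ exactly $e$ times shows that $\partial_{0j}$ is nilpotent on $v$. By Lemma \ref{lem:SvN}, the image $V'$ of $V$ in $\aM(V)$ has depth $0$. As before, $\aM(V)\cong\aM(V')$, and the statement follows.
\end{proof}

\section{Final remarks}\label{sec:final}

For an $\fmp_n$-module $M$, let $\mathrm{Ind}(M)$ be the representation induced from $\fmp_n\oplus\fk_n$, with $\fk_n$ acting by zero. By Lemma \ref{lem:depth}, it has depth at most $n$, and $\mathrm{Ind}(M)_n=M$.

\subsection{Positive energy does not imply descent}
Let $M$ be the Verma module over $\fmp_1$ generated by a vector $v$ with $P_{11}v=0$ and $N_1v=dv$, where $d\notin\N$. On $V=\mathrm{Ind}(M)$, the operator $L_0=\sum jN_j$ is diagonalizable, with spectrum in $d+\N$ and finite-dimensional eigenspaces. The sheaf $\hV(V)$ is nonzero by Lemma \ref{lem:depth}(iii), while $V$ has no nonzero quotient of depth $0$. So for all $g$ and $c$, it descends to $\cA_{g,1}$ but not to $\cA_g$.

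\subsection{The whole tower is needed}
Let $n\geq1$, and let $V$ be induced from $M=U(\fmp_n)/(\one-c)$. By Proposition \ref{prop:model}(i), $\aM(V)=\aO\otimes_{\aO_n}\aD_n$. Thus $\VV(V)$ is the sheaf of twisted differential operators on $\cA_{g,n}$. By Proposition \ref{prop:key}, it does not descend to $\cA_{g,n-1}$ for any $g$. For a general $V$ and $n\geq1$, our converse to Theorem \ref{thm:descent} uses infinitely many $g$. We do not claim a criterion for a single $g$ in that case.

\subsection{On the hypotheses of Theorems \ref{thm:finite} and \ref{thm:sections}}
For any $c$, let $M$ be the one-dimensional $\fmp_g$-module of central charge $c$. The space of coinvariants of $\mathrm{Ind}(M)$ at $F_0$ is one-dimensional. So in Theorem \ref{thm:finite} it is not enough to assume that one fiber has finite dimension.

The range $n<g$ in Theorem \ref{thm:sections} cannot be enlarged. For $n=g$ and $V=\C$, every Siegel modular form $\varphi$ of weight $k$ gives the global section $\varphi(\tau)\det(z)^k$.

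\end{document}
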